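\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\BU}{B\mathrm{U}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

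\title{GKM actions of the two-torus with prescribed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every abstract signed GKM graph with labels in $\Z^2$ and valence $n\geq4$ is the graph of a $T^2$-action on a closed almost complex $2n$-manifold with vanishing odd rational cohomology. We also characterise the graphs of such actions on stably complex manifolds. It follows that, for labels of any rank, the cohomology ring of a signed GKM graph of valence at least four with free equivariant cohomology is that of an almost complex GKM manifold. The proof uses rational surgery on almost free torus actions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a compact torus $T$ act smoothly on a closed connected orientable manifold $M$ with $H^{\mathrm{odd}}(M;\Q)=0$. If there are finitely many fixed points, and the orbits of dimension at most one make up a finite union of two-spheres, then $M$ is a \emph{GKM manifold}, after Goresky--Kottwitz--MacPherson \cite{gkm}. The fixed points and the spheres form a graph whose edges are labelled by weights of the action. This \emph{GKM graph} determines the rational cohomology ring of $M$.

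The graph has been computed for several classes of manifolds with many symmetries. Guillemin--Holm--Zara \cite{ghz} treated homogeneous spaces. Goertsches--Loiudice--Russo \cite{glr} treated cohomogeneity one manifolds, and asked whether their invariant almost complex structures can be read off from the graph. In these results the manifold comes first. Guillemin--Zara \cite{gz} started from the other side and axiomatised the labelled graphs of almost complex GKM manifolds. The objects they defined are now called \emph{abstract signed GKM graphs}, and there is an unsigned version for manifolds without further structure. Whether the axioms capture the geometry is the \emph{realisation problem}:

\begin{question}
Which abstract GKM graphs are the graphs of GKM manifolds? Does a signed graph come from a manifold with an invariant almost complex structure?
\end{question}

A signed graph can be thickened to an open manifold \cite[Section 3.1]{gz}. Zoller \cite{zoller} realised graph cohomology by finite $T$-CW complexes, and Carlson--Gamse--Karshon \cite{cgk} studied the realisation of the fixed point data alone. For closed manifolds without odd cohomology, and outside toric topology, the known results are due to Goertsches--Konstantis--Zoller and concern dimension six. After treating fibrations in \cite{gkzfib}, they proved that a three-valent graph with labels in $\Z^2$ is realisable if and only if it is orientable, which signed graphs always are \cite{gkz6,gkzor}. Their survey \cite{gkzsurvey} records that no such result was available in dimension eight or more, and the problem is posed again in \cite{gkzor}.

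We answer both parts of the question for signed graphs with labels in $\Z^2$, in all dimensions from eight on. Our main result (Theorem \ref{thm:main}) says that there is no obstruction: \emph{every signed GKM graph of valence $n\geq4$ with labels in $\Z^2$ is the graph of an almost complex GKM manifold}. The theorem also characterises the graphs of GKM $T^2$-manifolds with an invariant stable complex structure. Rank two is the case of least symmetry, since every GKM action of a larger torus restricts to a GKM action of $T^2$. For this reason the theorem also realises the cohomology ring of a signed graph of valence $n\geq 4$ and arbitrary rank whose equivariant cohomology is free (Corollary \ref{cor:rank}). We do not realise actions of the larger tori, for which there are further obstructions \cite{ams}. Unsigned graphs which admit no compatible signs are realised only after passing to a finite covering. We make no claim about fundamental groups or integral cohomology.

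The proof closes up the thickened graph with an almost free $T$-manifold. Among any four vectors in $\Z^2$ two are dependent modulo $2$, so for $n\geq4$ finite isotropy cannot be avoided. The orbit space is then an orbifold whose singular strata may have small codimension, and homology classes cannot be moved off them. We do not prescribe the cohomology of these strata. Instead we map a rational model of the graph to a stratified classifying space, and use the preimages of the strata as targets for surgery. This leads to an integrality condition on characteristic numbers. We show by a $p$-adic argument that it can always be met after introducing new finite isotropy groups (Proposition \ref{prop:numbers}). The overall plan is that of the rational surgery of Sullivan \cite{sullivan} and Barge \cite{barge}, with normal targets as in Kreck \cite{kreck}. Classifying spaces stratified by local type go back to Rim\'anyi--Sz\H{u}cs \cite{rs} and Kazarian \cite{kazarian}; see Pardon \cite{pardon} for orbifold bordism.

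Section \ref{sec:prelim} fixes terminology and reduces the theorem to a filling problem. The classifying space and the rational model are constructed in Section \ref{sec:class}, and Section \ref{sec:numbers} deals with characteristic numbers. In Section \ref{sec:main} we carry out the surgery and prove the theorem. Section \ref{sec:examples} gives consequences and examples.

\section{Preliminaries}
\label{sec:prelim}

We recall abstract GKM graphs, introduce the class of $T$-manifolds we work with, and describe the thickening of a graph. Homology and cohomology have rational coefficients unless stated otherwise. Until Section \ref{sec:examples} the torus $T$ has dimension two. We put $\Lambda=\mathrm{Hom}(T,S^1)\cong\Z^2$ and $R=H^*(BT)$, and we fix
\[
n\geq4,\qquad m=n-1 .
\]
The Borel construction of a $T$-space $Z$ is denoted by $Z_T$.

\subsection{GKM graphs}

Let $\Gamma$ be a finite connected $n$-valent graph without loops. We write $\Gamma_v$ for the set of oriented edges starting at the vertex $v$, and $\bar e$ for the reverse of $e$.

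\begin{definition}\label{def:graph}
A \emph{unitary GKM graph} is such a graph with labels $\alpha(e)\in\Lambda$ on the oriented edges and signs $\varepsilon(v)=\pm1$ on the vertices, subject to the following conditions.
\begin{enumerate}
\item The labels on each $\Gamma_v$ are pairwise linearly independent.
\item If $e$ goes from $v$ to $w$, then $\varepsilon(w)\alpha(\bar e)=-\varepsilon(v)\alpha(e)$.
\item There are bijections $\nabla_e\colon\Gamma_v\to\Gamma_w$ with $\nabla_ee=\bar e$ and $\nabla_{\bar e}=\nabla_e^{-1}$, such that $\alpha(\nabla_ef)-\alpha(f)\in\Z\alpha(e)$ for all $f\in\Gamma_v$.
\end{enumerate}
It is \emph{signed} if $\varepsilon\equiv1$.
\end{definition}

Signed graphs are those of \cite{gz}, with integral labels. In an \emph{unsigned} GKM graph one has labels $\alpha(e)=\alpha(\bar e)\in\Lambda/\pm1$, and (1) and (3) hold up to sign. An invariant stable complex structure on a GKM manifold makes its graph unitary. The labels are then the complex weights at the fixed points, and $\varepsilon(v)$ compares the orientation they define with that of the manifold. An invariant almost complex structure gives a signed graph.

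The \emph{equivariant graph cohomology} $H_T^*(\Gamma)$ is the kernel of the map
\[
\bigoplus_vR\longrightarrow\bigoplus_eR/(\alpha(e))
\]
which takes differences along edges. The image of this map has positive depth, so $H^*_T(\Gamma)$ is a free $R$-module; cf.\ \cite[Remark 4.2]{gkzor}. The labels at a vertex generate a lattice which does not depend on the vertex. After dividing $T$ by a finite group we may and do assume that this lattice is $\Lambda$.

\subsection{Unitary \texorpdfstring{$T$}{T}-manifolds}
\label{sub:unitary}

All actions are effective on each connected component. For a point $x$ of a $T$-manifold $Z$ with isotropy group $H$, let $\nu_x$ be the sum of the non-trivial isotypic components of $H$ in the tangent space at $x$. We call $Z$ \emph{normally complex} if the spaces $\nu_x$ carry complex structures, and $Z$ is covered by equivariant charts which are complex linear on all $\nu_x$. The charts take values in manifolds $T\times_H(V\times\R^j)$, where $V$ is a complex $H$-module. A \emph{unitary} $T$-manifold is a normally complex one, together with an invariant complex structure on $\tau_Z=TZ\oplus\R^q$ extending those on the $\nu_x$.

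The \emph{slice type} of $x$ is the pair $\sigma=(H,V)$, where $V$ is the isomorphism class of the faithful complex $H$-module $\nu_x$. We put $|\sigma|=\dim_\CC V$. The points of type $\sigma$ form the \emph{stratum} $Z_\sigma$, of codimension $2|\sigma|$. The free stratum is denoted by $Z_\fr$. The differential of an invariant function vanishes on every $\nu_x$. Hence charts can be patched with invariant partitions of unity, and each stratum has a tubular neighbourhood which respects the normal complex structure.

The manifold $Z_\sigma/T$ carries a principal $T/H$-bundle. After extending the characters $\chi$ of $H$ to $T$, the isotypic components of the normal bundle give complex vector bundles on it, whose ranks are the multiplicities $n_\chi$ in $V$. If $Z$ is unitary, the $H$-fixed part of $\tau_Z$ gives a stable complex structure on $Z_\sigma/T$. These data are classified by a map
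\begin{equation}\label{eq:A}
Z_\sigma/T\longrightarrow A_\sigma\coloneqq B(T/H)\times\prod_\chi\BU(n_\chi)\times\BU .
\end{equation}

A \emph{family} is a non-empty finite set of slice types which contains, with $\sigma=(H,V)$, all slice types $\sigma'$ of $T\times_HV$. For these one has $|\sigma'|<|\sigma|$ unless $\sigma'=\sigma$. A family or an action is \emph{almost free} if all its groups $H$ are finite.

If $P$ is a compact almost free unitary $T$-manifold, then $P/T$ is an oriented orbifold. It satisfies Lefschetz duality, and $H_T^*(P)=H^*(P/T)$. Suppose $\dim P=2n$, so that $\dim P/T=2m$. For even $m$ we let $\omega(P)\in W(\Q)$ be the Witt class of the non-degenerate part of the intersection form on $H_m(P/T)$. For odd $m$ we put $\omega(P)=0$. By duality and Novikov additivity, $\omega$ is invariant under almost free bordism relative to the boundary.

\subsection{The thickening of a graph}
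\label{sub:thick}

A \emph{block} is a triple $o=(H,I,\chi)$. Here $H\subset T$ is a closed subgroup, $I\subset\{1,\dots,n\}$, and $\chi=(\chi_i)_{i\in I}$ are characters of $H$ with trivial common kernel. Trivial characters are allowed. The \emph{size} of $o$ is $|I|$. For $J\subset I$ the \emph{face} $o|J$ has index set $J$, group
\[
H_J=\bigcap_{i\in I\setminus J}\ker\chi_i\subset H,
\]
and the restricted characters. Blocks form a category $\cC$, in which a morphism $o'\to o$ is a permutation of $\{1,\dots,n\}$ carrying $o'$ to a face of $o$.

Let $D^I\subset\CC^I$ be the closed unit polydisc, and let $H$ act on $\CC^n$ by $\chi$ on the coordinates in $I$ and trivially on the others. We obtain a normally complex manifold and a vector bundle over it,
\[
Z_o=T\times_HD^I,\qquad\tau_o=T\times_H(D^I\times\CC^n).
\]
They depend functorially on $o$. The map $Z_{o|J}\to Z_o$ sets the coordinates in $I\setminus J$ equal to $1$, and is covered by the identity of $\CC^n$. The slice type of $o$ is by definition that of the central orbit of $Z_o$.

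Now let $\Gamma$ be a unitary GKM graph; the following construction is essentially that of \cite[Section 3.1]{gz}. Numbering the edges at $v$ gives a block $o_v=(T,\{1,\dots,n\},\alpha)$. Orient each edge $e$, say from $v$ to $w$, and let $o_e$ be the face of $o_v$ which omits $e$. Then $\nabla_e$ is a morphism $o_e\to o_w$. Let $Z'_v\subset Z_{o_v}=D^n$ consist of the points with at most one coordinate of modulus greater than $1/2$. Let $Z'_e\subset Z_{o_e}$ consist of the points with no such coordinate. Gluing the $Z'_v$ along the $Z'_e$ and rounding corners, we get a compact normally complex $T$-manifold $N$ of dimension $2n$. It retracts equivariantly onto its one-skeleton $N_1$, which is a union of two-spheres with graph $\Gamma$. The action on $\partial N$ is almost free, and we put
\[
Y=\partial N/T,\qquad\dim Y=2m-1 .
\]

The bundles $\tau_o$ glue to a complex vector bundle $\tau$ on $N$, which equals the tangent bundle over each $Z'_v$. Along $Z_e'$ the gluing maps of $\tau$ and $TN$ agree on the subbundle $\CC^m$ tangent to the polydiscs. On the quotient plane bundle they induce the same orientation exactly when $\alpha(\bar e)=-\alpha(e)$. Thus Condition (2) of Definition \ref{def:graph} yields an isomorphism $TN\oplus\R^2\cong\tau\oplus\CC$, in which $\R^2\to\CC$ has degree $\varepsilon(v)$ at $v$. This makes $N$ a unitary $T$-manifold with the given labels and signs. If $\Gamma$ is signed, then $TN\cong\tau$ and $N$ is almost complex.

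\begin{lemma}\label{lem:N}
We have $H_T^{\mathrm{even}}(N)=H^*_T(\Gamma)$. The restriction $H^j_T(N)\to H^j(Y)$ is surjective for all $j$, and bijective if $j$ is odd or $j<2m$. The Thom classes $\Th_e\in H_T^{2m}(N)$ of the invariant two-spheres are linearly independent.
\end{lemma}

\begin{proof}
The first claim follows from the Mayer--Vietoris sequence of $N_1$. By duality, $H_T^*(N,\partial N)=H_T^*(N,N\setminus N_1)$. The Gysin sequence of the fixed points shows that this module contains $\bigoplus_vR\cdot\Th_v$, with quotient $\bigoplus_eR/(\alpha(e))\cdot\Th_e$. It is therefore concentrated in even degrees at least $2m$.

It remains to show that it injects into $H_T^*(N)$. Suppose that $\sum f_e\Th_e+\sum g_v\Th_v$ restricts to zero at all fixed points. At $v$ this means
\[
\sum_{e\in\Gamma_v}f_e\prod_{e'\in\Gamma_v\setminus\{e\}}\alpha(e')+g_v\prod_{e\in\Gamma_v}\alpha(e)=0 .
\]
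By pairwise independence $\alpha(e)$ divides $f_e$. So the class lies in $\bigoplus_vR\cdot\Th_v$, on which restriction to the fixed points is injective.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $P$ be a compact almost free unitary $T$-manifold with $\partial P=\partial N$, and put $X=P/T$. Assume that, for $j\leq m$,
\begin{equation}\label{eq:goal}
H_j(Y)\to H_j(X)\text{ is bijective if $j$ is even},\qquad H_j(X)=0\text{ if $j$ is odd}.
\end{equation}
Then $M=N\cup(-P)$ is a GKM manifold with graph $\Gamma$.
\end{proposition}

\begin{proof}
The kernel of $H^j(X)\to H^j(Y)$ is the image of $H^j(X,Y)\to H^j(X)$. Its dimension is symmetric under $j\mapsto2m-j$, so it vanishes for all $j$. The images of $H^*(X)$ in $H^j(Y)$ and $H^{2m-1-j}(Y)$ are annihilators of each other. Hence \eqref{eq:goal} holds for all $j$. By Lemma \ref{lem:N} the Mayer--Vietoris sequence now gives $H_T^*(M)\cong H_T^*(\Gamma)$. This module is free and evenly graded, so $H^{\mathrm{odd}}(M)=0$. It also shows that $M$ is connected. Finally, the one-skeleton of $M$ is $N_1$.
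\end{proof}

\section{A classifying space for unitary \texorpdfstring{$T$}{T}-manifolds}
\label{sec:class}

In this section we construct a space which records the strata of a unitary $T$-manifold. We then show that the classifying map of $\partial N$ factors rationally through a space with the homology required in \eqref{eq:goal}.

\subsection{Construction}

A \emph{pair} $(Z,\tau)$ consists of a compact normally complex $T$-manifold, possibly with corners, an equivariant complex vector bundle $\tau$, and an equivariant real bundle map $\rho\colon\tau\to TZ$. We require that $\rho$ maps the non-trivial part of each isotropy representation $\tau_x$ onto $\nu_x$ by a complex isomorphism. Compact unitary manifolds give pairs, and so does $(Z_o,\tau_o)$ with the projection $\CC^n\to\CC^I$.

A \emph{morphism} from a pair to a unitary $T$-manifold $U$ consists of
\begin{itemize}
\item a smooth equivariant map $f\colon Z\to U$ which preserves isotropy groups and induces complex isomorphisms $df\colon\nu_x\to\nu_{f(x)}$,
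\item a stable equivariant complex isomorphism $b\colon\tau\to f^*\tau_U$ which equals $df\circ\rho$ on the non-trivial part of each $\tau_x$.
\end{itemize}
Here we stabilise with trivial representations only.

\begin{proposition}\label{prop:universal}
There is a sequence $U_1\subset U_2\subset\cdots$ of compact unitary $T$-manifolds, each embedded in the interior of the next with an invariant normal framing, whose union $\cU$ has the following properties.
\begin{enumerate}
\item For each slice type $\sigma$ the map $\cU_\sigma/T\to A_\sigma$ is a weak equivalence.
\item For each pair $(Z,\tau)$, a morphism to $\cU$ given near a closed invariant subset $C$ extends to $Z$. The space of morphisms $(Z,\tau)\to\cU$ is weakly contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $U_1=T$. Suppose we are given $U_i$, a type $\sigma=(H,V)$, a map $S^j\to(U_i)_\sigma/T$ with $j\geq-1$, and an extension of its composite with \eqref{eq:A} to $D^{j+1}$. For large $q$ the sphere can be embedded in the boundary of $(U_i\times D^q)_\sigma/T$. The extension trivialises the bundles in \eqref{eq:A} and frames the sphere. We may therefore attach a handle
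\begin{equation}\label{eq:handle}
(T\times_HD(V))\times D^{j+1}\times D^l
\end{equation}
to $U_i\times D^q$ so that the unitary structure extends. Adding a collar gives $U_{i+1}$. There are countably many types and, at each stage, countably many homotopy classes of such data. Treating each of them at some stage gives (1).

For (2) we extend over the strata of $Z$ in order of decreasing $|\sigma|$. We may assume that $C$ contains a neighbourhood of all earlier strata. By (1), the map on $Z_\sigma/T$ extends, together with the isomorphisms of principal bundles, of normal bundles, and of the fixed parts of the stable bundles. In tubular neighbourhoods this gives a linear extension of $f$. Near $C$ we interpolate between it and the given map by $v\mapsto t^{-1}f(tv)$, where $t$ is an invariant cut-off function on $Z_\sigma$. The resulting map is complex linear on all $\nu_x$. Close to $Z_\sigma$ it preserves isotropy groups and is bijective on the $\nu_x$, by the inverse function theorem.

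Let $b_0$ be the complex linear part of $df\circ\rho$. Along $Z_\sigma$ the difference $b-b_0$ is a map between the $H$-fixed parts. We pull it back to the tubular neighbourhood, add it to $b_0$, and patch with the given $b$ near $C$. The result has the required values on non-trivial parts, and is invertible close to $Z_\sigma$. This proves the extension property. Applied to $Z\times D^j$ relative to $Z\times S^{j-1}$, it gives weak contractibility.
\end{proof}

The proof shows that the extension may be prescribed to first order along a stratum, provided all strata of greater codimension lie in $C$.

For a family $\cS$ let $\cU_\cS\subset\cU$ be the open set of points with type in $\cS$, and put
\[
K_\cS=(\cU_\cS)_T .
\]
Its strata are $K_\sigma\simeq BT\times\prod_\chi\BU(n_\chi)\times\BU$. The free stratum is simply connected and the others have codimension at least two, so $K_\cS$ is simply connected. Adding strata in order of increasing $|\sigma|$ gives Gysin sequences. They show that $K_\cS$ has homology of finite type.

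\subsection{Piecewise polynomials}
\label{sub:poly}

For a block $o=(H,I,\chi)$ let $T^I$ be the diagonal torus of $\CC^I$. The group
\[
G_o=(T\times T^I)/\{(h,\chi(h)^{-1}):h\in H\}
\]
acts on the pair $(Z_o,\tau_o)$, commuting with $T$, and this action is functorial in $o$. Let $\cC_\cS\subset\cC$ be the finite full subcategory of blocks with type in $\cS$, and put
\[
\cD_\cS=\Bigl(\hocolim_{o\in\cC_\cS}EG_o\times_{G_o}Z_o\Bigr)_T .
\]
Homotopy limits of weakly contractible spaces are weakly contractible. So by Proposition \ref{prop:universal} there is a $T$-map from this homotopy colimit to $\cU_\cS$ which is a morphism on every copy of $Z_o$. Such a map is unique up to homotopy, and the same holds for any diagram of pairs. We obtain maps $\cD_\cS\to K_\cS$, compatible up to homotopy with inclusions of families.

The projection $Z_o\to T/H$ is a natural homotopy equivalence. The group $G_o\times T$ acts transitively on $T/H$, with stabiliser $L_o\cong T\times T^I$. Here the first factor records the acting torus, and $L_o$ acts on the central fibre of $\tau_o$ through $T^I$. Hence
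\[
\cD_\cS\simeq\hocolim_{o\in\cC_\cS}BL_o,\qquad H^*(BL_o)=R[z_i:i\in I].
\]
Restriction to the face $o|J$ sets $z_i=0$ for $i\notin J$. The inclusion of $Z_o$ as a fibre induces the map $(Z_o)_T\simeq BH\to BL_o$ given by $h\mapsto(h,\chi(h))$. We put
\[
\cA_\cS=\lim_{o\in\cC_\cS}R[z_i:i\in I].
\]
A class $c\in H^*(K_\cS)$ determines an element $(c_o)_o$ of $\cA_\cS$.

For a compact abelian Lie group $L$, the space $BL$ is an abelian topological group whose rational homotopy is concentrated in degree two. Its algebra of polynomial forms is therefore joined to $H^*(BL)$ by quasi-isomorphisms which are natural in $L$. For any diagram of such groups we get a morphism
\begin{equation}\label{eq:formal}
\lim H^*(BL)\longrightarrow\operatorname{holim}H^*(BL)\simeq A_{PL}(\hocolim BL)
\end{equation}
in the homotopy category of commutative differential graded algebras, natural in the diagram. This is the argument used by Notbohm--Ray \cite{nr} for Davis--Januszkiewicz spaces.

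\begin{lemma}\label{lem:poly}
Let $\cS$ be a family.
\begin{enumerate}
\item The morphism $\cA_\cS\to A_{PL}(\cD_\cS)$ is a quasi-isomorphism.
\item A class $c\in H^{2m}(K_\cS)$, with coefficients in a field of characteristic zero, vanishes if $c_o=0$ for all blocks $o\in\cC_\cS$ of size $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show that the higher limits vanish. The category $\cC_\cS$ is the semidirect product of the symmetric group $S_n$ with the poset of blocks, ordered by the face relation. Since $S_n$ is finite, it suffices to consider the poset. There our functor splits, with one summand for each block $o'$ and each monomial which involves all variables $z_i$ of $o'$. The summand is $\Q$ on the blocks having $o'$ as a face, and zero elsewhere. It is coinduced from $o'$, hence injective.

(2) Let $c\neq0$. Add the strata one at a time, and let $\sigma=(H,V)$ be the first after which the restriction of $c$ is non-zero. By the Gysin sequence, $c|K_\sigma$ is the product of the normal Euler class with a class $g\neq0$ of degree $2(m-|\sigma|)$. Let $o$ consist of the characters of $V$ and $m-|\sigma|$ trivial characters. The central orbit gives a map $BL_o\to K_\sigma$, induced by a maximal torus of $T\times\prod\mathrm U(n_\chi)\times\mathrm U(m-|\sigma|)$. It is injective on cohomology in the degree of $g$, and sends the Euler class to a product of variables $z_i$. Hence $c_o\neq0$.
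\end{proof}

\subsection{The rational model}

Let $\cS_0$ be the family of slice types of $N$ with finite isotropy group.

\begin{proposition}\label{prop:model}
The classifying map $(\partial N)_T\to(K_{\cS_0})_\Q$ factors up to homotopy through a simply connected rational space $E_0$ of finite type with $H_{2m-1}(E_0)=0$, such that \eqref{eq:goal} holds for $j\leq m$ with $E_0$ in place of $X$.
\end{proposition}

\begin{proof}
Let $\cS_1$ be the family of all slice types of $N$, and write $K_i=(K_{\cS_i})_\Q$. The manifold $N$ is the homotopy colimit of the $Z'_v$ and $Z'_e$, and this diagram of pairs maps to the diagram of all $Z_o$. By uniqueness, the classifying map of $N_T$ factors up to homotopy through $\cD_{\cS_1}$. Moreover, $N_T$ is the homotopy colimit of the classifying spaces of the groups of $o_v$ and $o_e$. The limit of their cohomology rings is $H_T^*(\Gamma)$, and the map to $\cD_{\cS_1}$ is induced by the homomorphisms $H\to L_o$.

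By Lemma \ref{lem:poly}(1) and the naturality of \eqref{eq:formal}, the morphism $A_{PL}(K_1)\to A_{PL}(N_T)$ therefore factors through $H_T^*(\Gamma)$, with zero differential. Passing to spatial realisations of Sullivan models \cite{sullivan}, we get a factorisation
\[
N_T\longrightarrow F\longrightarrow K_1,
\]
where $F$ is simply connected and rational, and $H^*(F)\to H_T^{\mathrm{even}}(N)$ is bijective.

Let $E_0$ be the homotopy pull-back of $F\to K_1\leftarrow K_0$. It receives a map from $(\partial N)_T$. The strata which are not in $\cS_0$ have codimension $2m$ (edges) or $2m+2$ (vertices). So $K_0\to K_1$ and $E_0\to F$ are $(2m-1)$-connected. Together with Lemma \ref{lem:N} this gives \eqref{eq:goal}.

By the Hurewicz theorem $H^{2m}(F,E_0)\cong H^{2m}(K_1,K_0)$. This space has a basis of Thom classes, one for each slice type of an edge. In $H^{2m}(F)=H_T^{2m}(N)$ such a class becomes the sum of the $\Th_e$ over the edges of that type. These sums are linearly independent by Lemma \ref{lem:N}. Hence $H^{2m-1}(F)\to H^{2m-1}(E_0)$ is surjective, and the first group is zero.
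\end{proof}

\section{Characteristic numbers of almost free actions}
\label{sec:numbers}

Let $\cH$ be the direct limit of the spaces $H_{2m}(K_\cS)$ over all almost free families, and let $\cH_{\mathrm{sph}}$ be the subspace spanned by spherical classes. A closed almost free unitary $T$-manifold $Z$ of dimension $2n$ has a class $[Z]\in\cH$, the image of the fundamental class of $Z/T$. These classes form a subgroup $\cH_{\mathrm{geo}}$. The following proposition removes the integrality conditions which are usual in rational surgery.

\begin{proposition}\label{prop:numbers}
We have $\cH=\cH_{\mathrm{geo}}+\cH_{\mathrm{sph}}$.
\end{proposition}

\begin{proof}
Otherwise there are a prime $p$ and a non-zero homomorphism $\cH/\cH_{\mathrm{sph}}\to\Q_p/\Z_p$ which kills $\cH_{\mathrm{geo}}$; here $\Z_p$ denotes the $p$-adic integers. Since $\mathrm{Ext}(\Q,\Z_p)=0$, it lifts to a linear map
\[
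c\colon\cH\to\Q_p,\qquad c(\cH_{\mathrm{sph}})=0,\qquad c(\cH_{\mathrm{geo}})\subset\Z_p .
\]
This is a compatible system of classes in $H^{2m}(K_\cS;\Q_p)$. For each block $o$ with finite group it gives a homogeneous polynomial $c_o$ of degree $m$. By Lemma \ref{lem:poly}(2), we reach a contradiction if we prove $c_o=0$ for all such blocks with index set $I=\{1,\dots,m\}$.

A linear form on $\cA_\cS^{2m}$ which kills decomposable elements is an algebra map $\cA_\cS\to H^*(S^{2m})$. By Lemma \ref{lem:poly}(1) and the formality of spheres, its image in $H_{2m}(K_\cS)$ is spherical. Thus, for every $\cS$, the element $(c_o)\in\cA_\cS\otimes\Q_p$ is a sum of products of elements of positive degree. A monomial in one of these factors involves fewer than $m$ variables $z_i$. Consequently:
\begin{equation}\label{eq:faces}
\text{if $o$ has size $m$, then $c_o$ depends only on the proper faces of $o$.}
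\end{equation}

\smallskip
\emph{Step 1: deformations.} Let $o=(H,I,\chi)$, and let $\Lambda_H$ be the lattice of characters which are trivial on $H$. Choose a basis $u,v$ of $\Lambda_H$, and extensions $w_i\in\Lambda$ of the $\chi_i$ which are not proportional to $u$. If $d_i$ is the order of $\chi_i$, then
\[
d_iw_i=a_iu+b_iv,\qquad a_i,b_i\in\Z,\quad b_i\neq0 .
\]
Call the index $i$ \emph{tame} if $p\nmid b_i$, and assume that some index is tame. Fix $s$ such that $p^s$ divides no $b_i$. For $r\geq s$ let $\tilde H$ be the common kernel of $u$ and $p^rv$. It contains $H$ with index $p^r$. We call $\tilde o=(\tilde H,I,w|_{\tilde H})$ a \emph{deformation} of $o$.

For $J\subsetneq I$, the group $\tilde H_J$ is the annihilator of
\[
\Lambda_J=\Z u+\Z p^rv+\sum_{i\notin J}\Z w_i .
\]
This lattice contains $p^{s-1}\Lambda_H$ and does not depend on $r$. If some $i\notin J$ is tame, then it contains $v$, and so
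\begin{equation}\label{eq:tame}
\tilde o|J=o|J .
\end{equation}
The case $J=\emptyset$ shows that $\tilde o$ is indeed a block. By \eqref{eq:faces}, $c_{\tilde o}$ is independent of $r$.

\smallskip
\emph{Step 2: $c_{\tilde o}=0$ for every deformation.} Put $S=\ker u$ and $w_n=p^rv$, and consider the block $o^+=(S,\{1,\dots,n\},w|_S)$. Its proper faces have finite groups, and $o^+|I=\tilde o$. Its own stratum has codimension $2m+2$, so $c$ extends uniquely over that stratum and $c_{o^+}$ is defined. The submanifold $Z=T\times_SS^{2n-1}\subset Z_{o^+}$ is closed, almost free and unitary, with stable tangent bundle $\tau_{o^+}$. Its orbit space is a weighted projective space divided by $\pi_0(S)$. If $\xi\in\mathfrak t$ generates the fundamental group of the identity component of $S$, then
\[
c([Z])=\pm\frac{c_{o^+}(\xi,w_1(\xi),\dots,w_m(\xi),p^rv(\xi))}{|\pi_0(S)|\,w_1(\xi)\cdots w_m(\xi)\,p^rv(\xi)}\in\Z_p .
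\]

A face of $o^+$ of size less than $m$ omits some index $i\leq m$, so its group lies in the finite group $\ker u\cap\ker w_i$. Hence there are finitely many possibilities for these faces as $r$ varies. They determine the polynomials of the faces of size $m$ by \eqref{eq:faces}, and thus determine $c_{o^+}$, which has degree $m$. So $c_{o^+}$ is constant along a subsequence $r\to\infty$. The numerator above tends to zero $p$-adically, and in the limit
\begin{equation}\label{eq:zero}
c_{\tilde o}(\xi,w_1(\xi),\dots,w_m(\xi))=0 .
\end{equation}

Now replace the basis $u,v$ and the $w_i$ by others which are congruent to them modulo $p^s\Lambda_H$. This changes neither the $b_i$ modulo $p^s$, nor the lattices $\Lambda_J$, nor the proper faces of $\tilde o$. So \eqref{eq:zero} holds for the new data with the same polynomial. In this way $\xi$ runs through infinitely many directions. For each of them the numbers $w_i(\xi)$ run independently through infinite sets. As $c_{\tilde o}$ is homogeneous, it vanishes.

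\smallskip
\emph{Step 3: making indices tame.} If $p\nmid d_i$, then for any basis $u,v$ the index $i$ can be made tame, by adding $v$ to $w_i$ if necessary. If $p\mid d_i$, let $\ell_i$ be the subgroup of order $p$ of $\langle\chi_i\rangle\subset\Lambda/\Lambda_H$. It is the line spanned by $d_iw_i/p$ in the $\mathbb F_p$-plane $p^{-1}\Lambda_H/\Lambda_H$. The index $i$ is tame unless $\ell_i$ is spanned by $u/p$. There are $p+1\geq3$ lines, and $u/p$ can be chosen to span any of them. Hence, given two lines, we can make all indices tame for which $\ell_i$ is one of these two or is undefined.

Call $o$ \emph{good} if at most two distinct lines $\ell_i$ occur. Then all indices can be made tame, and $c_o=c_{\tilde o}=0$ by \eqref{eq:faces} and \eqref{eq:tame}.

Next, let $o'$ be a block of size less than $m$ with finite group. Up to renumbering, it is a face of a block $o$ of size $m$ obtained by adding trivial characters. Their indices can be made tame, so $o'$ is also a face of $\tilde o$, and $c_{o'}=0$. It follows that every block with finite group and index set $I$ satisfies
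\[
c_o=\beta(o)\,z_1\cdots z_m
\]
for some $\beta(o)\in\Q_p$. We know that $\beta$ vanishes on good blocks and on deformations.

\smallskip
\emph{Step 4: a relation for $\beta$.} Let $\pi$ be a partition of $I$. The groups $H_J$ with $J\in\pi$ act on disjoint sets of coordinates, so they generate their direct product in $H$. Restricting $\chi$ to this product gives a block $o_\pi$. Its face $o_\pi|J'$ has group $\prod_{J\in\pi}H_{J\cap J'}$. For the partition $\hat1$ with one part we have $o_{\hat1}=o$.

Take a family containing the types of all $o_\pi$. Since $c$ is decomposable there, $\beta(o_\pi)$ is a sum of terms indexed by the subsets $\emptyset\neq J'\subsetneq I$, each depending only on $o_\pi|J'$ and $o_\pi|(I\setminus J')$. As a function of $\pi$, such a term depends only on the common refinement of $\pi$ and $\{J',I\setminus J'\}$. It is thus a linear combination of indicator functions of sets $\{\pi\geq\kappa\}$ with $\kappa\neq\hat1$. The M\"obius function $\mu(\pi,\hat1)$ of the partition lattice sums to zero over each of these sets. Therefore
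\begin{equation}\label{eq:moebius}
\beta(o)=-\sum_{\pi\neq\hat1}\mu(\pi,\hat1)\,\beta(o_\pi).
\end{equation}

\smallskip
\emph{Step 5: induction.} Let $a=a(o)$ be the largest integer such that $H$ contains the group $T[p^a]$ of $p^a$-torsion points. We show $\beta(o)=0$ by induction on $a$. If $a=0$, the Sylow $p$-subgroup of $H$ is cyclic and $o$ is good.

Let $a\geq1$. The characters of $H$ which are trivial on $T[p^a]$ form the group $p^a\Lambda/\Lambda_H$. Its Sylow $p$-subgroup is cyclic, since $a$ is maximal. By Step 3 there is a deformation $\tilde o$ in which the index $1$ is tame, as is every $i$ such that $\chi_i$ is trivial on $T[p^a]$. We claim that $\beta(o_\pi)=\beta(\tilde o_\pi)$ for all $\pi\neq\hat1$. Then \eqref{eq:moebius} gives $\beta(o)=\beta(\tilde o)=0$.

Suppose first that $\tilde H_J\supset T[p^a]$ for some $J\in\pi$. Then all indices outside $J$ are tame, so $\tilde H_J=H_J$. For any other part $J'$, the group $\tilde H_{J'}$ meets $T[p]$ trivially and so has order prime to $p$. It contains $H_{J'}$ with index a power of $p$, and hence equals it. Thus $o_\pi=\tilde o_\pi$.

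Suppose now that no $\tilde H_J$, and hence no $H_J$, contains $T[p^a]$. Consider either of the blocks $o_\pi$ and $\tilde o_\pi$. If at most one factor of its group has order divisible by $p$, then the block has a smaller value of $a$. Otherwise, as $T$ has rank two, exactly two factors have order divisible by $p$, and their Sylow $p$-subgroups are cyclic. Each character of the block is non-trivial on at most one factor, so the block is good. In both cases $\beta$ vanishes on it. This proves the claim.
\end{proof}

\begin{corollary}\label{cor:witt}
For every $a\in\cH$ there is a closed almost free unitary $T$-manifold $Z$ of dimension $2n$ with $a+[Z]\in\cH_{\mathrm{sph}}$. If $m$ is even, the class $\omega(Z)\in W(\Q)$ can be prescribed arbitrarily.
\end{corollary}

\begin{proof}
Let $m$ be even, and let $G\subset W(\Q)$ be the group of classes $\omega(Z)$ with $[Z]\in\cH_{\mathrm{sph}}$. We have to show $G=W(\Q)$. If a circle $S\subset T$ acts on $\CC^n$ with weights $(d,1,\dots,1)$, then $\omega(T\times_SS^{2n-1})=\pm\langle d\rangle$. Hence every Witt class is of the form $\omega(Z)$. For each $k\geq1$, Proposition \ref{prop:numbers} gives $Z'$ with $[Z]-k[Z']\in\cH_{\mathrm{sph}}$. Thus $G+kW(\Q)=W(\Q)$.

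Now $W(\Q)$ is the sum of $\Z\langle1\rangle$ and a group of exponent four \cite[Chapter IV]{mh}. Taking $k=2$, we find an element of $G$ with odd signature $s>0$. Then $4s\langle1\rangle\in G$, so $4sW(\Q)\subset G$. Taking $k=4s$ finishes the proof.
\end{proof}

\section{The realisation theorem}
\label{sec:main}

We fix a unitary GKM graph $\Gamma$, with $N$ and $Y$ as before, and construct in three steps a filling of $\partial N$ which satisfies \eqref{eq:goal}.

\subsection{First step: a filling over the model}

For an almost free family $\cS$ put $O=\cU_\cS/T$, with strata $O_\sigma\simeq A_\sigma$. This space is simply connected, and $K_\cS\to O$ is a rational equivalence. Likewise $(\partial N)_T\to Y$ is a rational homology equivalence. So for $\cS\supset\cS_0$, Proposition \ref{prop:model} gives a factorisation $Y\to E_0\to O_\Q$ of the classifying map.

Let $E$ be any simply connected rational space of finite type, with a map to $O_\Q$ which we turn into a fibration. We denote its pull-back to $O$ by $B\to O$, and the preimage of $O_\sigma$ by $B_\sigma$. The fibre is connected. It is acyclic modulo every prime, because $E$ and $O_\Q$ are. The map $B\to E$ is a rational homology equivalence. We say that a compact unitary $T$-manifold $P$ lies \emph{over $B$} if it is given a morphism to $\cU_\cS$ and a lift of $P/T\to O$ to $B$.

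Let $\Omega_d(O,B)$ be the bordism group of compact unitary $T$-manifolds $P$ with $\dim P/T=d$, equipped with a morphism to $\cU_\cS$ and a lift of $\partial P/T$ to $B$.

\begin{lemma}\label{lem:bordism}
\leavevmode
\begin{enumerate}
\item A closed odd-dimensional unitary $T$-manifold with slice types in $\cS$ bounds one with slice types in $\cS$.
\item The fundamental class gives an isomorphism $\Omega_d(O,B)\cong H_d(O,B)=H_d(O_\Q,E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We add one slice type $\sigma$ at a time, and use the exact bordism sequences of Conner--Floyd \cite{cf}. The relative term is the bordism group of the new closed stratum, together with its bundles. This remains true in the presence of morphisms and lifts, since these extend from the stratum to its tubular neighbourhood by Proposition \ref{prop:universal} and homotopy lifting.

In (1) the relative term is $\Omega^U_{d-2|\sigma|}(B(T/H)\times\prod\BU(n_\chi))$, where $d$ is the dimension of the orbit space. It vanishes for odd $d$.

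In (2) the relative term is the bordism group of manifolds of dimension $d-2|\sigma|$ with a map to $(O_\sigma,B_\sigma)$, whose stable tangent bundle is pulled back from the last factor of $A_\sigma$. This is a homotopy group of a relative Thom spectrum with integral homology $H_*(O_\sigma,B_\sigma;\Z)$. As the fibre is acyclic modulo every prime, these homology groups are rational vector spaces. So the spectrum is rational, and the relative term equals $H_{d-2|\sigma|}(O_\sigma,B_\sigma;\Q)$. This is also the relative term of the Gysin sequence for $H_*(O,B)$, and the five lemma applies.
\end{proof}

\begin{proposition}\label{prop:fill}
For a suitable almost free family $\cS\supset\cS_0$ and a suitable extension of $E_0\to O_\Q$ to $E=E_0\vee S^{2m}_\Q$, the manifold $\partial N$ bounds over $B$ a manifold $P$ with $\omega(P)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bordism}(1), $\partial N$ bounds some $P_0$ with slice types in $\cS_0$. Since $H_{2m-1}(E_0)=0$, the class of $P_0$ in $H_{2m}(O_\Q,E_0)$ comes from an element $a\in H_{2m}(O)$. Choose $Z$ by Corollary \ref{cor:witt}, with $a+[Z]$ spherical and $\omega(Z)=-\omega(P_0)$. Enlarge $\cS$ so that it contains the types of $Z$, and so that $a+[Z]$ is represented by a map $S^{2m}_\Q\to O_\Q$. We use this map to define $E$. The class of $P_0\sqcup Z$ in $H_{2m}(O_\Q,E)$ is then zero. By Lemma \ref{lem:bordism}(2), $P_0\sqcup Z$ is bordant relative to its boundary to a manifold $P$ over $B$.
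\end{proof}

From now on $\cS$, $E$ and $B$ are fixed. Note that \eqref{eq:goal} holds for $j\leq m$ with $B$ in place of $X$.

\subsection{Second step: surgery on the strata}

\begin{proposition}\label{prop:below}
The manifold $P$ in Proposition \ref{prop:fill} can be chosen so that $X=P/T$ has the following properties:
\begin{enumerate}
\item $H_j(B,X)=0$ for $j\leq m$,
\item $X_\fr$ is connected, with finitely generated abelian fundamental group,
\item $H_{m+1}(B,X)$ is spanned by the image of $\pi_{m+1}(B_\fr,X_\fr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\sigma=(H,V)$ with $d=m-|\sigma|\geq1$. The stratum $X_\sigma$ is a $2d$-manifold of finite homotopy type, and its stable tangent bundle is pulled back from $B_\sigma$. For $k\leq d$, an element of $\pi_k(B_\sigma,X_\sigma)$ is represented by a framed embedded $(k-1)$-sphere in the interior \cite[Theorem 1.1]{wall}. The null-homotopy trivialises the principal and normal bundles along this sphere. So we can attach a handle of the form \eqref{eq:handle} to $P\times[0,1]$, and the unitary structure extends. The morphism to $\cU_\cS$ extends by Proposition \ref{prop:universal}, with the given values on the stratum. The lift extends because the handle retracts onto its core and its attaching region. This bordism over $B$ performs ordinary surgery on $X_\sigma$. It changes neither $\partial P$, nor $\omega(P)$, nor any other stratum $X_{\sigma'}$ with $|\sigma'|\geq|\sigma|$. We may therefore treat the strata in order of decreasing $|\sigma|$.

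If $d=1$, we only make $X_\sigma$ non-empty, using $k=0$. Let $d\geq2$. The space $B_\sigma$ is a homotopy pull-back of simply connected spaces. It is therefore connected and nilpotent \cite[Chapter 4]{mp}, its fundamental group is abelian, and its rational homotopy groups are finite-dimensional. By surgeries with $k\leq1$ we make $X_\sigma$ connected, and arrange that the image $\Pi$ of its fundamental group has full rank in $\pi_1(B_\sigma)$. By surgeries on circles we then achieve $\pi_1(X_\sigma)=\Pi$. Lift $X_\sigma$ to the covering $B'\to B_\sigma$ with fundamental group $\Pi$. By nilpotence this covering is a rational homology equivalence.

Suppose that $H_j(B',X_\sigma;\Q\Pi)=0$ for $j<k$, where $k\geq2$. The rational Hurewicz theorem for the universal coverings gives
\begin{equation}\label{eq:hurewicz}
H_k(B',X_\sigma;\Q\Pi)\cong\pi_k(B',X_\sigma)\otimes\Q .
\end{equation}
This module is finitely generated, because $\Q\Pi$ is Noetherian and the universal covering of $B'$ has rational homology of finite type. If $k\leq d$, finitely many surgeries kill it without affecting the lower groups. We thus achieve $H_j(B',X_\sigma;\Q\Pi)=0$ for $j\leq d$. It follows that $H_j(B_\sigma,X_\sigma)=0$ for $j\leq d$. By \eqref{eq:hurewicz}, the group $H_{d+1}(B_\sigma,X_\sigma)$ is then spanned by relative homotopy classes.

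The Gysin sequences of $X$ and $B$ are compatible, since a morphism is an isomorphism on normal bundles. So $H_j(B,X)$ has a filtration whose quotients are subquotients of the groups $H_{j-2|\sigma|}(B_\sigma,X_\sigma)$. Its first step is the image of $H_j(B_\fr,X_\fr)$. A stratum with $1\leq|\sigma|\leq m-2$ contributes only in degrees
\[
j\geq(m-|\sigma|+1)+2|\sigma|\geq m+2 .
\]
A stratum with $|\sigma|\geq m-1$ contributes only in degrees $j\geq2m-1\geq m+2$. Thus up to degree $m+1$ only the free stratum contributes, and all claims follow.
\end{proof}

\subsection{Third step: the middle dimension}

\begin{proposition}\label{prop:middle}
The manifold $\partial N$ bounds a compact almost free unitary $T$-manifold whose orbit space satisfies \eqref{eq:goal}.
\end{proposition}

\begin{proof}
Take $P$ as in Proposition \ref{prop:below}. Then \eqref{eq:goal} holds for $j<m$. Let $Q$ be the kernel of $H_m(X)\to H_m(B)$. The radical of the intersection form on $H_m(X)$ is the image of $H_m(Y)$. If $m$ is even, then $H_m(X)=H_m(Y)\oplus Q$. If $m$ is odd, then $Q=H_m(X)$, and the radical vanishes by duality because $H_{m-1}(Y)\to H_{m-1}(X)$ is injective. In either case the form on $Q$ is non-degenerate. It is skew-symmetric or has zero Witt class, so it has a Lagrangian subspace. By Proposition \ref{prop:below}(3), this subspace has a basis $x_1,\dots,x_s$ consisting of boundaries of elements $y_i\in\pi_{m+1}(B_\fr,X_\fr)$.

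The group $\pi_1(X_\fr)$ may be infinite, so we allow the spheres to cross strata of codimension two. Choose $l$ so large that $P$ and the discs $y_i$ map to $U=\cU_\cS\cap\operatorname{int}U_l$ and to $U/T$ respectively. Let $P^\circ$ and $U^\circ$ be the unions of the strata with $|\sigma|\leq1$, and put $X^\circ=P^\circ/T$. Along a stratum with $|\sigma|=1$ the isotropy group is cyclic, of order $k$ say, and acts faithfully on the normal line. A choice of tubular neighbourhoods therefore makes $X^\circ$ and $U^\circ/T$ smooth manifolds, with orbit maps of the form $z\mapsto z^k$ in the normal direction. Deform $P^\circ\to U^\circ$ so that it is linear near these strata. Then $X^\circ\to U^\circ/T$ is smooth and transverse to the branch locus, and $P^\circ$ is the pull-back of $U^\circ$.

Conversely, any map from a manifold to $U^\circ/T$ which is transverse to the branch locus pulls $U^\circ$ back to an almost free normally complex $T$-manifold. Near the branch locus, the stable tangent bundles upstairs and downstairs differ only in that the normal line is replaced by its $k$-th power. Away from the locus these two lines are identified by a complex linear map. Hence unitary structures upstairs correspond, up to homotopy, to stable complex structures downstairs. We obtain a map
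\[
\varphi\colon X^\circ\longrightarrow U^\circ/T\times\BU
\]
whose second component classifies the stable tangent bundle. Any surgery on $\varphi$ in the interior of $X^\circ$, followed by a perturbation to achieve transversality, produces a new almost free unitary filling of $\partial N$.

The $y_i$ define elements of $\pi_{m+1}(\varphi)$. The group $\Pi=\pi_1(X^\circ)$ is a quotient of $\pi_1(X_\fr)$, hence finitely generated and abelian. The complement of $X^\circ$ has codimension at least four, so $H_1(X^\circ)=H_1(X)=0$ and $\Pi$ is finite. Replace $y_i$ by $\sum_{g\in\Pi}gy_i$, which multiplies $x_i$ by $|\Pi|$.

We now use \cite[Theorems 1.1 and 5.2]{wall}. Elements of $\pi_{m+1}(\varphi)$ determine framed immersed $m$-spheres. These have intersection numbers $\lambda$ in $\Z\Pi$, and self-intersection numbers $\mu$ in $\Z\Pi/\{a-(-1)^m\bar a\}$, with
\[
\lambda(y,y)=\mu(y)+(-1)^m\overline{\mu(y)},\qquad\mu(2y)=2\mu(y)+\lambda(y,y).
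\]
For $m\geq3$, finitely many elements on which $\lambda$ and $\mu$ vanish are represented by disjoint framed embeddings, along which surgery on $\varphi$ can be done. In our case the $y_i$ are invariant under $\Pi$, so all coefficients of $\lambda(y_i,y_j)$ are equal. Their sum is $x_i\cdot x_j=0$, and hence $\lambda(y_i,y_j)=0$. The two formulas then give $\mu(2y_i)=2\lambda(y_i,y_i)=0$.

So we can do surgery on $2y_1,\dots,2y_s$, obtaining an orbit space $X'$. The classes $x_i$ have dual classes in $Q$. The usual computation, which only needs rational Lefschetz duality, shows that the homology below degree $m$ is unchanged, and that
\[
H_m(X')\cong\langle x_1,\dots,x_s\rangle^\perp/\langle x_1,\dots,x_s\rangle,
\]
compatibly with the maps from $H_*(Y)$. This quotient is $H_m(Y)$ for even $m$ and zero for odd $m$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a unitary GKM graph of valence $n\geq4$ with labels in $\Z^2$. Then there is a closed connected smooth $2n$-manifold $M$ with $H^{\mathrm{odd}}(M;\Q)=0$, with a GKM action of $T^2$ and an invariant stable complex structure, whose unitary GKM graph is $\Gamma$. If $\Gamma$ is signed, then $M$ has an invariant almost complex structure with signed GKM graph $\Gamma$.

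In particular, an unsigned GKM graph of valence $n\geq4$ with labels in $\Z^2/\pm1$ is the graph of an almost complex (respectively stably complex) GKM manifold if and only if it underlies a signed (respectively unitary) GKM graph.
\end{theorem}

\begin{proof}
Propositions \ref{prop:middle} and \ref{prop:criterion} give a unitary GKM manifold $M=N\cup(-P)$ with graph $\Gamma$.

Suppose that $\Gamma$ is signed. Over $N$ the complex structure on $TM\oplus\R^{2q}$ is then the sum of an almost complex structure and the standard structure on $\R^{2q}$. We deform it into this form over all of $M$, relative to $N$, treating the strata in order of decreasing codimension. Along $P_\sigma$ the normal bundle is already a complex summand, so only $TP_\sigma\oplus\R^{2q}$ matters. If $\dim P_\sigma/T=2d$, then $TP_\sigma$ descends to a bundle of rank $2d+2$ on $P_\sigma/T$. The map $\mathrm{SO}(2d+2)/\mathrm U(d+1)\to\mathrm{SO}/\mathrm U$ is $(2d+1)$-connected, so there is no obstruction to the relative deformation along the stratum. It extends to a tubular neighbourhood, and to $M$ by equivariant homotopy extension.

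The necessity in the last statement was noted after Definition \ref{def:graph}.
\end{proof}

\section{Consequences and examples}
\label{sec:examples}

Definition \ref{def:graph} makes sense for a torus $T$ of any rank $k\geq2$. The equivariant graph cohomology need then no longer be free over $R=H^*(BT)$, and its freeness is necessary for realisability. It is also sufficient for realising the ring $H^*(\Gamma)=H_T^*(\Gamma)\otimes_R\Q$.

\begin{corollary}\label{cor:rank}
Let $\Gamma$ be a signed GKM graph of valence $n\geq4$ with labels in $\Z^k$, such that $H_T^*(\Gamma)$ is free. Then there is an almost complex GKM $T^2$-manifold $M$ of dimension $2n$ with $H^*(M)\cong H^*(\Gamma)$ as graded algebras. Under this isomorphism the total Chern class corresponds to $\bigl(\prod_{e\in\Gamma_v}(1+\alpha(e))\bigr)_v$.
\end{corollary}

\begin{proof}
Choose a two-torus $T'\subset T$ on which adjacent labels remain independent. Let $\Gamma'$ be the graph with the restricted labels, let $R'=H^*(BT')$, and let $M$ realise $\Gamma'$. It suffices to show that
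\[
H_T^*(\Gamma)\otimes_RR'\longrightarrow H^*_{T'}(\Gamma')
\]
is bijective. Both modules are free, of rank the number of vertices. Let $\mathfrak q\subset R'$ be a prime of height one, and let $\mathfrak p\subset R$ be its preimage. The edges with label in $\mathfrak p$ are pairwise disjoint. So $H_T^*(\Gamma)_{\mathfrak p}$ is a direct sum of copies of $R_{\mathfrak p}$ and of modules $\{(f,g):\alpha(e)\mid f-g\}$, the latter with basis $(1,1)$, $(0,\alpha(e))$. The same description holds for $\Gamma'$ at $\mathfrak q$. Thus the determinant of our map lies in no prime of height one, and is a unit.
\end{proof}

A connected finite covering of a signed GKM graph is again one, with the labels pulled back. So Theorem \ref{thm:main} shows that, in valence at least four, the graphs of almost complex GKM $T^2$-manifolds are closed under finite coverings. Coverings also remove the need for signs.

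\begin{corollary}
Every unsigned GKM graph of valence $n\geq4$ with labels in $\Z^2/\pm1$ has a covering of degree at most $2^n$ which is the graph of an almost complex GKM manifold.
\end{corollary}

\begin{proof}
At each vertex there are $2^n$ ways to lift the labels to $\Z^2$. A lift at the initial vertex of $e$ determines a unique lift at the terminal vertex, by the conditions $\alpha(\bar e)=-\alpha(e)$ and $\alpha(\nabla_ef)-\alpha(f)\in\Z\alpha(e)$. This defines a covering of degree $2^n$ whose components are signed GKM graphs.
\end{proof}

\begin{example}
The complete graph on $n+1$ vertices is the signed GKM graph of $\CC P^n$, one of the cohomogeneity one examples of \cite{glr}. Restrict the action to a generic two-torus, and take any connected covering graph of degree $d$. For $n\geq4$ it is the graph of an almost complex GKM manifold with Euler characteristic $d(n+1)$. Since free groups are residually finite, the shortest cycle in these graphs can be arbitrarily long.

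For generic $\xi\in\mathfrak t$ there are exactly $d$ vertices at which all labels are positive on $\xi$. For a Hamiltonian action there is only one such vertex, an extremum of the $\xi$-component of the momentum map. So for $d\geq2$ these signed graphs do not come from Hamiltonian actions, and in particular not from projective varieties.
\end{example}

\begin{example}
Every finite connected bipartite $n$-valent graph with $n\geq4$ underlies a GKM manifold. Indeed, by K\H{o}nig's theorem its edges can be coloured by $1,\dots,n$ so that each colour occurs once at each vertex. Label both orientations of an edge of colour $i$ by $(1,i)\in\Z^2$, and let $\nabla$ preserve colours. Put $\varepsilon=1$ on one side of the bipartition and $\varepsilon=-1$ on the other. This is a unitary GKM graph, so Theorem \ref{thm:main} applies. The case of two vertices is the graph of a linear action on $S^{2n}$.
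\end{example}

\end{document}
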